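# SHARP BOUNDS ON NON-POISSONIAN FLUCTUATIONS IN MULTIPLE EXCITON GENERATION IN QUANTUM DOTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much non-linearity and how much departure from equilibrium a non-Poissonian exciton population requires. Consider any reversible mass-action scheme with at most $M$ excitons on either side of a reaction and driving force $\mathcal A$. Its stationary Fano factor lies between $1/(1+\kappa)$ and, if $\kappa<1$, $1/(1-\kappa)$, where $\kappa=(M-1)\tanh(\mathcal A/4)$. The corrections are of order $1/\langle N\rangle$, uniformly in the rate constants, and neither limit can be improved. For reactions that change $N$ by one, we obtain an explicit inequality valid for any number of excitons and find the extremal distributions. In the statistical theory of multiple exciton generation the Fano factor is always below $1/3$, which is also best possible.

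A quantum dot that absorbs one energetic photon can produce several electron-hole pairs. This multiple exciton generation (MEG) was proposed in [1] and observed in [2], and the resulting populations are non-Poissonian [3]. Turaeva, Oksengendler and Uralov [4] examined two numerical examples of the statistical theory of MEG [5] and the master equation of one two-reaction scheme. Following Nicolis and Prigogine [6], they interpreted non-Poissonian statistics as a sign of non-linear, non-equilibrium kinetics. Their conclusion is qualitative.

More is known for chemical reactions. Poisson-like stationary states correspond to complex balance [7]. The sign of the deviation has been related to reaction fluxes by moment closure [8]. In the Gaussian approximation the Fano factor is expressed through effective reaction orders [9], and it was recently analysed for the scheme used in [4] in terms of reaction currents and activities [10]. Exact bounds exist for fluctuations of currents [11] and for cross-regulated species with linear decay [12]. The closest work is that of Chun and Horowitz [13], building on [14]. For one-step reactions they bound the response of the mean to a kinetic perturbation by the variance times $\tanh(\mathcal A/4)$. Our estimate (15) is of their type, and it already suffices for one-step reactions in the macroscopic limit.

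In this work the variance is bounded by the mean itself, for a finite number of excitons. We allow reactions that create or destroy several excitons at once, for which the stationary distribution has no general product formula. To our knowledge the results (4), (13), (19) and (21) are new. Throughout, $\mu$ and $\sigma^2$ are the mean and variance of the exciton number $N$, $F=\sigma^2/\mu$ is the Fano factor, and $(n)_i=n(n-1)\cdots(n-i+1)$.

*Sub-Poissonian character of exciton multiplicity in the statistical theory.* The statistical weight of $2N$ carriers [4,5] gives

$$P(N)\propto \frac{Z^N(\varepsilon-N)^{3N-1}}{(3N-1)!},\qquad 1\le N<\varepsilon. \tag{1}$$

Here $\varepsilon=h\nu/\tilde E_g$ is the photon energy in units of the effective gap, $Z=V^2(m_e\tilde E_g/2\pi\hbar^2)^3$, $V$ is the dot volume and $m_e$ is the carrier mass.

We use a classical comparison rule [15]. Let $P$ and $Q$ have equal means, with $Q>0$ on an integer half-line containing the support of $P$. If $P/Q$ is unimodal (non-decreasing, then non-increasing), then

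$$\langle\varphi(N)\rangle_P\le\langle\varphi(N)\rangle_Q\quad\text{for every convex }\varphi. \tag{2}$$

Indeed, for $P\ne Q$ the set where $P>Q$ is an interval $[a,b]$, which is bounded because the means agree. If $\ell$ is the linear function equal to $\varphi$ at $a$ and $b+1$, then $(\varphi-\ell)(P-Q)\le0$ everywhere. Summation gives (2).

If $\mu=1$, then $\sigma^2=0$. Otherwise take $Q(N)=\xi^{3N-1}/[(3N-1)!\,f(\xi)]$ for $N\ge1$, where

$$f(\xi)=\frac{\xi^2}{2!}+\frac{\xi^5}{5!}+\frac{\xi^8}{8!}+\cdots.$$

The mean of $Q$ runs from $1$ to $\infty$ with $\xi$, so it can be set equal to $\mu$. The function $(3N-1)\ln(\varepsilon-N)$ is concave, so $P/Q$ is unimodal and $\sigma^2\le\sigma_Q^2$.

Since $f'''=f$, the function $H=f'^2-ff''$ satisfies $H'''=-H$, with $H(0)=H'(0)=0$ and $H''(0)=1$. Hence $H(\xi)=f(-\xi)$. Under $Q$ the variable $3N-1$ has mean $\xi f'/f$ and variance $\xi f'/f-\xi^2H/f^2$, that is,

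$$9\sigma_Q^2=3\mu-1-\frac{\xi^2f(-\xi)}{f(\xi)^2}. \tag{3}$$

For $\xi^3\le60$ the series for $f(-\xi)$ alternates with non-increasing terms, so $f(-\xi)\ge0$. For $\xi^3>60$ we have $f(\xi)>\xi^2$ and $|f(-\xi)|\le f(\xi)$, so the last term of (3) has modulus below 1. Therefore, for every dot size and photon energy,

$$\boxed{F<1/3.} \tag{4}$$

The distribution (1) tends to $Q$, with its moments, when $\varepsilon\to\infty$ at fixed $Z\varepsilon^3=\xi^3$. By (3), $\sigma_Q^2/\mu\to1/3$ as $\xi\to\infty$. The constant in (4) is thus best possible.

*Master equation of MEG with an arbitrary set of reactions.* Consider any finite set of reactions

$$i_rX\rightleftharpoons j_rX,\qquad 0\le i_r<j_r\le M,\qquad \Delta_r=j_r-i_r,$$

where $X$ is an exciton. The transitions $n\to n\pm\Delta_r$ have the rates

$$w_r^+(n)=k_rc_r^{\Delta_r}(n)_{i_r},\qquad w_r^-(n)=k_r(n)_{j_r}. \tag{5}$$

The positive constants $k_r$ and $c_r$ are arbitrary. They absorb the volume and the concentration of valence electrons.

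Reaction $r$ is in detailed balance with the Poisson law of mean $c_r$. Up to a common constant, $\ln c_r$ is therefore the chemical potential per exciton that it imposes, in units of $k_BT$. Let all $c_r$ lie in $[c_-,c_+]$, and put

$$\mathcal A=\ln(c_+/c_-),\qquad \theta=\tanh(\mathcal A/4),\qquad m=M-1,\qquad \kappa=m\theta .$$

Thus $m$ measures the non-linearity and $\mathcal A$ the departure from equilibrium. The scheme of [4] has $m=1$ and, in the notation of that paper, $\mathcal A=|\ln(k_1k_2/k_{-1}k_{-2})|$.

States below $i_{\min}=\min i_r$ take part in no transition and are discarded. A stationary distribution exists by Foster's criterion, since the mean drift tends to $-\infty$ at large $n$. Let $P$ be any stationary distribution. Summing the master equation over $n\le l$ shows that the net flow between the states $n\le l$ and $n>l$ vanishes:

$$\sum_r\ \sum_{n=l-\Delta_r+1}^{l}\big[w_r^+(n)P(n)-w_r^-(n+\Delta_r)P(n+\Delta_r)\big]=0. \tag{6}$$

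Terms with $n<0$ are omitted. We need three preliminary results.

The first concerns the tails of $P$. Let $l+M\le c_-/(2M)$. For $n\le l$,

$$w_r^-(n+\Delta_r)=w_r^+(n)\,(n+\Delta_r)_{\Delta_r}\,c_r^{-\Delta_r}\le w_r^+(l)/(2M).$$

Keeping only $n=l$ in the upward flow of (6) gives $P(l)\le\frac12\max_{1\le a\le M}P(l+a)$.

Now let $l+1-M\ge2Mc_+$. Then $w_r^+(n)\le w_r^+(l+1)\le w_r^-(l+1)/(2M)$ for $n\le l$. Keeping only the downward flow out of $l+1$ gives $P(l+1)\le\frac12\max_{1\le a\le M}P(l+1-a)$. By iteration,

$$P(n)\le2^{-L(n)/M}, \tag{7}$$

where $L(n)$ is the distance from $n$ to the interval $[c_-/(2M)-M,\ 2Mc_++M]$. In particular, all moments are finite.

The second concerns the rate equation $\dot x=B(x)$. With $\alpha_r=k_rc_r^{\Delta_r}x^{i_r}$ and $\beta_r=k_rx^{j_r}$, define

$$B(x)=\sum_r\Delta_r(\alpha_r-\beta_r),\qquad D(x)=\tfrac12\sum_r\Delta_r^2(\alpha_r+\beta_r).$$

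The drift $B$ is positive for $0<x<c_-$ and negative for $x>c_+$. At any positive zero $x$ of $B$, put

$$p_r=\frac{\Delta_r^2(\alpha_r+\beta_r)}{2D},\qquad t_r=\frac{\alpha_r-\beta_r}{\Delta_r(\alpha_r+\beta_r)}=\frac1{\Delta_r}\tanh\Big(\frac{\Delta_r}2\ln\frac{c_r}x\Big).$$

Then $\sum p_r=1$ and $\sum p_rt_r=0$. The identity $2(j\beta-i\alpha)=\Delta(\alpha+\beta)-(i+j)(\alpha-\beta)$ gives

$$-\frac{xB'}{D}=1-\sum_rp_rt_r(i_r+j_r-M),\qquad |i_r+j_r-M|\le m .$$

Since $|\tanh \Delta u|\le\Delta|\tanh u|$, we have $-t_-\le t_r\le t_+$, where $t_\pm=\tanh\frac12|\ln(c_\pm/x)|$. The positive and negative parts of $\sum p_rt_r$ are equal. They are at most $pt_+$ and $(1-p)t_-$ respectively, where $p$ is the total weight of the positive terms. Hence

$$\sum_rp_r|t_r|\le2\sqrt{p(1-p)t_+t_-}\le\tfrac12(t_++t_-)\le\theta,$$

where the last step uses the concavity of $\tanh$. At every positive zero of $B$ we therefore have

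$$1-\kappa\le-\frac{xB'(x)}{D(x)}\le1+\kappa. \tag{8}$$

The third connects the rate equation with $P$. It uses test functions, as in Stein's method for stationary states [16]. For a scale $\Omega$, put

$$Y=N/\Omega,\qquad s(y)=\frac{B(\Omega y)}{D(\Omega y)},\qquad d(y)=\frac{D(\Omega y)}{D(\Omega)}.$$

The non-negative numbers $\hat\alpha_r=\alpha_r(\Omega)/D(\Omega)$ and $\hat\beta_r=\beta_r(\Omega)/D(\Omega)$ satisfy $\sum\Delta_r^2(\hat\alpha_r+\hat\beta_r)=2$, and $d(y)\ge\min(1,y^M)$. On a fixed compact subset of $(0,\infty)$, the functions $s$, $d$, $1/d$ and each of their derivatives are therefore bounded in terms of $M$ alone. This is what makes the estimates below uniform in the rate constants.

Let $\Phi$ be smooth with compact support in $(0,\infty)$, and let $G=\Phi/d$. Multiply (6) by $G((l+\frac12)/\Omega)/D(\Omega)$ and sum over $l$. At $y=n/\Omega$, the coefficient of $P(n)w_r^\pm(n)/D(\Omega)$ is

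$$\pm\sum_{a=1}^{\Delta_r}G\Big(y\pm\frac{a-1/2}{\Omega}\Big)=\pm\Delta_rG(y)+\frac{\Delta_r^2}{2\Omega}G'(y)+O(\Omega^{-2}).$$

For large $\Omega$ it vanishes outside a fixed compact subset of $(0,\infty)$. Using also $(n)_i=n^i[1-i(i-1)/(2n)+O(n^{-2})]$, we obtain

$$-\langle s\Phi\rangle=\Omega^{-1}\langle\Phi'+\psi\Phi\rangle+O(\Omega^{-2}), \tag{9}$$

$$\psi(y)=-\frac{d'(y)}{d(y)}+\frac{\sum_r\Delta_r[j_r(j_r-1)\beta_r-i_r(i_r-1)\alpha_r]}{2yD}\bigg|_{x=\Omega y}.$$

The functions in (9) are evaluated at $Y$. The function $\psi$ obeys the same kind of uniform bounds as $s$. The remainder depends only on $M$, the support of $\Phi$ and the bounds on $\Phi$ and its derivatives.

*Limits of the stationary fluctuations.* We first bound the variance from below. In this argument all constants depend only on $M$, and the rate equation may have several stable states. The aim is $(1+\kappa)\sigma^2\ge\mu-O(1)$, so we may assume that $\mu$ is large and $\sigma^2\le\mu$.

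Take $\Omega=\mu$. Then $\langle Y\rangle=1$ and $\langle(Y-1)^2\rangle\le1/\mu$. By Taylor's formula, any function $g$ with bounded second derivative satisfies

$$\langle g(Y)\rangle=g(1)+O(1/\mu). \tag{10}$$

Write $s(y)=s(1)-(y-1)q(y)$, and put $\gamma=q(1)=-s'(1)$ and $\gamma_*=\max(\gamma,\frac12)$. The function $q$ is an average of $-s'$, so it too has uniformly bounded derivatives. There is thus an interval around 1, depending only on $M$, on which $|q-\gamma|\le\frac14$. Fix a smooth function $\chi$ supported there, with $0\le\chi\le1$ and $\chi=1$ near $y=1$.

With $\Phi=\chi$, equations (9) and (10) give $s(1)=O(1/\mu)$. Next take

$$\Phi(y)=\frac{\gamma_*(y-1)\chi(y)}{q(y)+\gamma_*-\gamma}.$$

On the support of $\chi$ the denominator is at least $\frac14$ and at least $q(y)$. Hence

$$-s\Phi\le-s(1)\Phi+\gamma_*(y-1)^2\quad\text{for all }y.$$

Since $\Phi(1)=0$ and $\Phi'(1)=1$, equation (10) gives $\langle\Phi\rangle=O(1/\mu)$ and $\langle\Phi'+\psi\Phi\rangle=1+O(1/\mu)$. Then (9) yields

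$$\gamma_*\sigma^2\ge\mu-O(1). \tag{11}$$

If $\gamma>\frac12$, then $q\ge\frac14$ on our interval, so $s$ has a zero $y_0$ with $|y_0-1|\le4|s(1)|=O(1/\mu)$. By (8), $-y_0s'(y_0)\le1+\kappa$. In all cases, therefore, $\gamma_*\le1+\kappa+O(1/\mu)$. Together with (11) and $\sigma^2\le\mu$, this proves the lower bound.

For the upper bound let $\kappa<1$. Constants may now depend on $M$ and $\mathcal A$. By (8), $B'<0$ at every positive zero, so there is exactly one such zero. Take it as $\Omega$. Then $s(y)=-(y-1)q(y)$, with $q>0$ on $(0,\infty)$ and $\gamma=q(1)\ge1-\kappa$.

Since $\Omega\in[c_-,c_+]$, inequality (7) bounds $\sigma^2$ when $\Omega$ is bounded. For large $\Omega$, it shows that values of $Y$ outside $J=[e^{-\mathcal A}/(4M),\,4Me^{\mathcal A}]$ contribute exponentially little to $\langle1+Y^2\rangle$. Let $\chi$ now be a fixed smooth function with compact support in $(0,\infty)$ that equals 1 on $J$.

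On this support $q$ is bounded away from zero, uniformly in the rate constants. To see this, merge the reactions that have the same $(i_r,j_r)$. The coefficients then satisfy

$$\sum\Delta_r^2(\hat\alpha_r+\hat\beta_r)=2,\qquad\sum\Delta_r(\hat\alpha_r-\hat\beta_r)=0,\qquad \eta^{\Delta_r}\hat\beta_r\le\hat\alpha_r\le(\eta e^{\mathcal A})^{\Delta_r}\hat\beta_r$$

for some $\eta\in[e^{-\mathcal A},1]$. The non-negative solutions form a compact set, and each of them describes a scheme to which (8) applies. So $q$ is positive and jointly continuous in $y$ and the coefficients, and it has a positive minimum.

We may therefore use $\Phi=\chi/q$ and $\Phi=(y-1)\chi/q$ in (9). They give $\langle Y-1\rangle=O(1/\Omega)$ and $\langle(Y-1)^2\rangle=O(1/\Omega)$. For the second function, Taylor's formula then gives $\langle\Phi'+\psi\Phi\rangle=1/\gamma+O(1/\Omega)$. Substituting this back into (9), we find

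$$\mu=\Omega+O(1),\qquad\sigma^2=\Omega/\gamma+O(1). \tag{12}$$

We arrive at the main result. Every stationary distribution of every scheme (5) satisfies

$$\boxed{\ \frac{\mu}{1+\kappa}-C_1(M)\ \le\ \sigma^2\ \le\ \frac{\mu}{1-\kappa}+C_2(M,\mathcal A),\qquad\kappa=(M-1)\tanh\frac{\mathcal A}4.\ } \tag{13}$$

The left inequality holds always, and the right one for $\kappa<1$. For given $M$ and $\mathcal A$, the constants do not depend on the volume, the rate constants or the number of reactions. We have not evaluated them.

Both coefficients of $\mu$ are attained. Take the reactions $\emptyset\rightleftharpoons X$ with $c=\Omega e^{\pm\mathcal A/2}$ and $mX\rightleftharpoons(m+1)X$ with $c=\Omega e^{\mp\mathcal A/2}$. Choose the $k_r$ so that both $p_r$ equal $\frac12$ at $x=\Omega$. Then $B(\Omega)=0$, the function $s$ does not depend on $\Omega$, and $\gamma=1\pm\kappa$.

For the lower sign, (12) applies when $\kappa<1$. For the upper sign $B$ decreases on $[c_-,c_+]$, so $q>0$ and the derivation of (12) holds for any $\kappa$. Hence $F\to1/(1\pm\kappa)$ as $\Omega\to\infty$. If $\kappa\ge1$, there is no upper bound on $F$, because the allowed schemes include those with any smaller $\mathcal A$.

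For large populations, (13) means that an observed Fano factor requires

$$(M-1)\tanh(\mathcal A/4)\ \ge\ |1-1/F|.$$

Inequality (8) also shows that bistability of the rate equation requires $\kappa\ge1$, that is, $M\ge3$ and $\mathcal A\ge2\ln[M/(M-2)]$. For $M=3$ this is the known threshold $\ln9$ of the Schlögl model (see [13]).

*Master equation for a few excitons.* A real dot holds few excitons, so bounds without unspecified constants are desirable. We obtain them when all $\Delta_r=1$, as in [4]. Write $c_r=\omega_rc_++(1-\omega_r)c_-$ with $0\le\omega_r\le1$. Equation (6) becomes

$$\lambda(n)\equiv\frac{(n+1)P(n+1)}{P(n)}=\frac{c_++c_-\rho(n)}{1+\rho(n)},\qquad\rho(n)=\frac{\sum_rk_r(1-\omega_r)(n)_{i_r}}{\sum_rk_r\omega_r(n)_{i_r}}, \tag{14}$$

where $\rho=\infty$ is allowed. For $n\ge m$, both sums in $\rho$ are non-decreasing, and they become non-increasing after division by $(n)_m$. So $\rho(n)/(n)_m$ is non-increasing and $\rho(n)(n)_m$ is non-decreasing there. Moreover,

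$$0\le-\frac{d\ln\lambda}{d\ln\rho}=\frac{(c_+-c_-)\rho}{(1+\rho)(c_++c_-\rho)}\le\frac{c_+-c_-}{(\sqrt{c_+}+\sqrt{c_-})^2}=\theta. \tag{15}$$

For $a=n+1-m\ge1$ it follows that $\lambda(n)/\lambda(n+1)\le(1+m/a)^\theta\le1+\kappa/a$. Put $u(n)=P(n+1)/P(n)$. Since $\kappa\le m$,

$$\frac{u(n)}{u(n+1)}\le\frac{a+\kappa}{a}\cdot\frac{a+m+1}{a+m}\le\frac{a+\kappa+1}{a}. \tag{16}$$

Let $b(n)=[n+1-m]_+u(n)$, where $[z]_+=\max(z,0)$. We claim that for $n'=n+L>n$,

$$b(n)-b(n')\le\frac\kappa2\big[(L-1)u(n)+(L+1)u(n')\big]. \tag{17}$$

This is clear for $n<m$, where $b(n)=0$. For $n\ge m$ and fixed $u(n)$, the worst case is the smallest possible $u(n')$. We may therefore assume that the outer members of (16) are equal at every step. In that case $b(l)-b(l+1)=\kappa u(l+1)$. Also $u$ is convex, because the ratios $a/(a+\kappa+1)$ increase. Bounding each term of $\kappa\sum_{l=n+1}^{n'}u(l)$ by the chord from $n$ to $n'$ gives (17).

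Multiply (17) by $L$ and average over two independent copies $N,N'$. By symmetry,

$$-2\,\mathrm{Cov}(N,b(N))\le\kappa\big\langle(N-N')(N-N'+1)u(N)\big\rangle .$$

For any function $g$ of polynomial growth,

$$\langle u(N)g(N+1)\rangle=\langle g(N)\rangle-P(i_{\min})g(i_{\min}). \tag{18}$$

A product of consecutive integers is non-negative. By (18), the last average is thus at most $\langle(N-N'-1)(N-N')\rangle=2\sigma^2$, and so $\mathrm{Cov}(N,b)\ge-\kappa\sigma^2$.

Now use (18) with $g=[n-m]_+$ and $g=(n-\mu)[n-m]_+$. Both vanish at $i_{\min}\le m$, and they give

$$\langle b\rangle=\langle[N-m]_+\rangle,\qquad\langle b\rangle+\mathrm{Cov}(N,b)=\mathrm{Cov}(N,[N-m]_+)\le\sigma^2 .$$

The last inequality holds because $n-[n-m]_+$ is non-decreasing. Hence, for a dot of any size,

$$\boxed{\ \sigma^2\ \ge\ \frac{\langle[N-m]_+\rangle}{1+\kappa}\ \ge\ \frac{\mu-m}{1+m\tanh(\mathcal A/4)}.\ } \tag{19}$$

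The denominator is optimal by the example following (13). The offset $m$ is optimal too, since the single reaction $mX\rightleftharpoons(m+1)X$ gives $\mu\to m$ and $\sigma^2\to0$ as $c\to0$.

We can also find the exact extremal distributions. Let $m\ge1$ and $\mathcal A>0$, and let the scheme contain ordinary generation and recombination, $\emptyset\rightleftharpoons X$. Consider the profiles

$$\lambda_\tau(n)=\frac{c_++c_-\tau(n)_m}{1+\tau(n)_m},\qquad0\le\tau<\infty, \tag{20}$$

which belong to the two-reaction scheme used above. As $\tau\to\infty$ they tend to $c_+$ for $n<m$ and $c_-$ for $n\ge m$. Continue the family by lowering $\lambda(z)$ from $c_+$ to $c_-$, in turn for $z=m-1,\dots,0$. Each of these step profiles is a limit of allowed schemes: take reactions with $i_r=0,z,z+1$ and $c_r=c_+,\lambda(z),c_-$, each much faster than the one before.

The corresponding distributions pass continuously from the Poisson law of mean $c_+$ to that of mean $c_-$. By (18), $\mu=\langle\lambda\rangle\in[c_-,c_+]$, so one of them, $P^\downarrow$, has mean $\mu$. Define $P^\uparrow$ in the same way with $c_+$ and $c_-$ exchanged.

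The profile of $P^\downarrow$ is at least $\lambda(n)$ on an initial range of $n$ and at most $\lambda(n)$ afterwards. For a step profile this is evident. For (20), $\lambda_\tau=c_+$ when $n<m$. When $n\ge m$, the condition $\lambda_\tau\ge\lambda$ means $\tau\le\rho(n)/(n)_m$, and the right side is non-increasing. So $P^\downarrow/P$ is unimodal. The monotonicity of $\rho(n)(n)_m$ shows in the same way that $P/P^\uparrow$ is unimodal. By (2),

$$\langle\varphi(N)\rangle_{P^\downarrow}\le\langle\varphi(N)\rangle_P\le\langle\varphi(N)\rangle_{P^\uparrow}\quad\text{for every convex }\varphi. \tag{21}$$

In particular, (21) gives the exact infimum and supremum of the variance for given $m$, $c_\pm$ and $\mu$.

These results restrict the one-step schemes whose stationary state could reproduce the statistical theory. For $m=1$, inequality (19) gives $\sigma^2\ge(\mu-1)/2$, which contradicts (4) whenever $\mu\ge3$. The PbSe moments quoted in [4], taken as printed and converted from carriers to excitons, are

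$$(\mu,\sigma^2)=(2.1,\ 0.19)\quad\text{and}\quad(2.85,\ 0.2425).$$

In the first case $m=1$ would require $\sigma^2\ge0.55$. In the second case even $m=2$ would require $\sigma^2>0.28$. These moments therefore need $M\ge3$ and $M\ge4$ respectively, and the scheme of [4] cannot produce them for any rate constants.

The master-equation bounds assume one kind of exciton, mass-action rates and a stationary state. They do not cover Pauli blocking or the transient after a single pulse. For example, a fixed number of excitons decaying independently has a binomial distribution, although the kinetics is linear.

Thus, the stationary deviation from Poisson statistics is limited by the product of the degree of non-linearity $M-1$ and the non-equilibrium factor $\tanh(\mathcal A/4)$. Two reactions suffice to reach this limit in a large population, and no further reactions or multi-exciton jumps within the same $M$ and $\mathcal A$ can exceed it.
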